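# A short proof of the Münch–Trélat theorem on constructive exact control of semilinear 1D wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Münch and Trélat proved that a least-squares algorithm converges, from any initial guess, to a controlled solution of the semilinear 1D wave equation. We give a short proof that uses only well-posedness and finite speed of propagation for the free wave equation. A single monotone quantity bounds the iterates. The linear control estimate comes from gluing the solutions of four Cauchy problems, with no observability inequality and no duality. The proof also covers the endpoint of the growth condition.

## 1. Setting

Let $\omega=(\ell_1,\ell_2)$ with $0\le \ell_1<\ell_2\le 1$, and assume throughout that
$$T>2\max(\ell_1,1-\ell_2).$$
Put $Q=(0,1)\times(0,T)$, $q=\omega\times(0,T)$, $\Box=\partial_t^2-\partial_x^2$ and $\|\cdot\|_p=\|\cdot\|_{L^p(Q)}$. Functions in $L^2(q)$ are extended by zero to $Q$. Give $V=H^1_0(0,1)\times L^2(0,1)$ the energy norm, write $\mathbf y(t)=(y(\cdot,t),\partial_ty(\cdot,t))$, and let
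$$W=\{y\in H^1(Q):\ y=0\text{ at }x=0,1,\quad \Box y\in L^2(Q)\}.$$

We use two textbook facts about the free wave equation (see [E, §7.2] and [LM, Ch. 3, §8]).

**(W1)** If $y\in W$, then $\mathbf y\in C([0,T];V)$. The map $y\mapsto(\mathbf y(0),\Box y)$ is a bijection from $W$ onto $V\times L^2(Q)$, and
$$\|\mathbf y(t)\|_V\le\|\mathbf y(0)\|_V+\int_0^t\|\Box y(\cdot,\tau)\|_{L^2(0,1)}\,d\tau .$$

**(W2)** If $y\in W$, $\mathbf y(0)=0$, and $\Box y$ vanishes outside a cone $\{|x-x_0|\le\delta+t\}$, then so does $y$.

By (W1) and the embedding $H_0^1(0,1)\subset L^\infty(0,1)$,
$$\|y\|_\infty+\|y\|_{H^1(Q)}\le c_T\big(\|\mathbf y(0)\|_V^2+\|\Box y\|_2^2\big)^{1/2}.\tag{1}$$
The pairs $u=(y,f)\in W\times L^2(q)$ form a Hilbert space $\mathcal H$ with norm
$$\|u\|^2=\|y\|_2^2+\|\mathbf y(0)\|_V^2+\|\Box y\|_2^2+\|f\|_2^2 .$$

Fix an initial and a final state in $V$. Let $\mathcal A\subset\mathcal H$ be the closed affine space of pairs for which $\mathbf y(0)$ and $\mathbf y(T)$ are these states. It is nonempty, as one sees by joining two free waves with a cutoff in $t$. Let $\mathcal A_0$ be the corresponding space for zero states.

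For $g\in C^1(\mathbb R)$, define
$$R(u)=\Box y+g(y)-f,\qquad E(u)=\tfrac12\|R(u)\|_2^2 .$$
By (1), $R:\mathcal H\to L^2(Q)$ is continuous. The exact control problem is to find $u\in\mathcal A$ with $R(u)=0$.

**The algorithm of [MT].** Fix $m\ge1$ and any $u_0\in\mathcal A$. Given $u_k=(y_k,f_k)$, let $U_k=(Y_k,F_k)\in\mathcal A_0$ be the solution of
$$\Box Y_k+g'(y_k)Y_k-F_k=R(u_k)\tag{2}$$
with least $\|F_k\|_2$. It exists by Proposition 1 below. Set
$$u_{k+1}=u_k-\lambda_kU_k,\qquad \lambda_k\in\operatorname*{argmin}_{\lambda\in[0,m]}E(u_k-\lambda U_k).\tag{3}$$
Write $r_k=\|R(u_k)\|_2$. If $r_k=0$, then $U_k=0$ and we take $\lambda_k=1$.

Finally, put $[g']_s=\sup_{a\ne b}|g'(a)-g'(b)|/|a-b|^s$ for $0<s\le1$, and $[g']_0=2\|g'\|_{L^\infty(\mathbb R)}$. The hypothesis on $g$ is that, for some $s\in[0,1]$ and $\alpha,\beta\ge0$,
$$[g']_s<\infty,\qquad |g'(\xi)|\le\alpha+\beta\ln^2(1+|\xi|)\quad(\xi\in\mathbb R).\tag{4}$$
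We write $\gamma=s/(2s+1)$.

## 2. Known results and what is new

Zuazua [Z] proved exact controllability when $\limsup_{|\xi|\to\infty}|g(\xi)|/(|\xi|\ln^2|\xi|)$ is small, by a nonconstructive fixed point argument. Münch and Trélat proved the following constructive result. In it, $C$ is a constant, independent of $g$ and $u_0$, for which
$$\|U_k\|\le Ce^{C\sqrt{\|g'(y_k)\|_\infty}}\sqrt{E(u_k)}.\tag{5}$$

**Theorem MT** ([MT, Theorem 2]). *Assume (4), with $C\sqrt\beta<\gamma$ if $s>0$ and $\beta=0$ if $s=0$. If $s=0$ and $g'$ is not uniformly Hölder continuous with any positive exponent, assume also that $2\|g'\|_\infty C^2e^{C\sqrt{\|g'\|_\infty}}<1$.*

*Then $u_k$ converges to a zero of $R$ in $\mathcal A$, the $\lambda_k$ are positive and tend to $1$, and $E(u_k)$ decreases to $0$. These convergences are at least linear, and at least of order $1+s$ after finitely many iterations.*

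As defined in [MT], "at least of order $p\ge1$" means that the error is bounded by a sequence $v_k\to0$ satisfying $v_{k+1}\le Mv_k^p$ for some $M>0$.

The simplest earlier proof that I know is the one in [MT]. It has two parts.

- Estimate (5) is derived by duality from Zuazua's observability inequality with explicit dependence on the potential [Z, Theorem 4], together with his estimates in $H_0^1\times L^2$ and $L^2\times H^{-1}$.
- Convergence is proved in seven steps. A bound $\|y_k\|_\infty\le M$ is assumed, a scalar majorant is minimized exactly, and a damped phase is separated from a Newton phase. Then $M$ is determined from implicit inequalities, by cases.

The same least-squares approach, again based on observability, was extended to higher dimensions in [BLM] and to Neumann controls in [C]. The constructive results of [CDRR] and [CLM] concern Picard iterations rather than algorithm (3).

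We prove the following two statements.

**Proposition 1.** *Let $A\in L^\infty(Q)$ and $B\in L^2(Q)$. The equation $\Box Y+AY-F=B$ has solutions $(Y,F)\in\mathcal A_0$. Exactly one of them minimizes $\|F\|_2$, and it satisfies*
$$\|(Y,F)\|\le C_0\,e^{(2T+1)\sqrt{\|A\|_\infty}}\,\|B\|_2,$$
*where $C_0$ depends only on $\omega$ and $T$.*

So there are constants $C_0,C_1>0$, for instance with $C_1=2T+1$, such that
$$\|U_k\|\le C_0\,e^{C_1\sqrt{\|g'(y_k)\|_\infty}}\,r_k\qquad(k\ge0).\tag{6}$$
The next theorem allows any such constants, so nothing is lost in the threshold for $\beta$.

**Theorem 2.** *Let $C_0,C_1>0$ satisfy (6). Assume (4) with $C_1\sqrt\beta\le\gamma$. If $s=0$, assume also that $2\|g'\|_\infty C_0e^{C_1\sqrt{\|g'\|_\infty}}<1$.*

*Then $u_k$ converges to some $\bar u\in\mathcal A$ with $R(\bar u)=0$, and every $\lambda_k$ is positive. Moreover, there are constants $c>0$ and $\rho\in(0,1)$, and a sequence $\varepsilon_k\to0$ with $0\le\varepsilon_k\le c\,r_k^s$, such that for all $k$*
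$$r_{k+1}\le\min(\rho,\varepsilon_k)\,r_k,\qquad \|u_k-\bar u\|\le c\,r_k,\qquad |1-\lambda_k|\le2\varepsilon_k .$$

Section 5 checks that this contains Theorem MT. The main contribution is the simpler proof, but there are also three gains in the statement.

1. The endpoint $C_1\sqrt\beta=\gamma$ is allowed.
2. For $s>0$, the explicit condition $\beta\le s^2/\big((2s+1)^2(2T+1)^2\big)$ suffices.
3. For $s=0$, the residuals decay superlinearly. We also obtain $\lambda_k\to1$ in this case, which is asserted in [MT] but does not follow from Step 2 there: the upper bound used for $(1-\lambda_k)^2$ does not tend to zero when $s=0$.

**Sources of the ideas.** Identity (8) below is the usual starting point for damped Newton methods, as in [MT] and [PT]. Bounding the distance travelled by the decrease of the residual is the idea behind the Hadamard–Lévy theorem (see [DGZ]), and we use a discrete form of it suited to exact line search. Constructing controls from forward, backward and sidewise solutions goes back to Cirinà [Ci] and Li–Rao [LR]. The exchange of $x$ and $t$ also underlies [Z].

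## 3. Proof of Theorem 2

Put $N_k=1+\|u_k\|$. By (4),
$$C_1\sqrt{\|g'(y_k)\|_\infty}\le C_1\sqrt\alpha+\gamma\ln(1+\|y_k\|_\infty).$$
Hence (6) and (1) give a constant $K$, independent of $k$, such that
$$\|U_k\|\le KN_k^\gamma r_k.\tag{7}$$
If $s=0$, we take $K=C_0e^{C_1\sqrt{\|g'\|_\infty}}$.

By (2),
$$R(u_k-\lambda U_k)=(1-\lambda)R(u_k)+G_k(\lambda),\tag{8}$$
where
$$G_k(\lambda)=g(y_k-\lambda Y_k)-g(y_k)+\lambda g'(y_k)Y_k
=\lambda Y_k\int_0^1\big(g'(y_k)-g'(y_k-\tau\lambda Y_k)\big)\,d\tau .\tag{9}$$

**Decrease of the residual.** Since $\lambda=0$ is allowed in (3), we have $r_k\le r_0$. Note that $\gamma(1+s)=s(1-\gamma)$. Thus (9), (7) and (1) give, for $\lambda>0$,
$$\|G_k(\lambda)\|_2\le[g']_s\,\lambda^{1+s}\|Y_k\|_\infty^s\|Y_k\|_2\le D\,\big(\lambda N_k^{1-\gamma}\big)^s\,\lambda r_k,\tag{10}$$
with $D=[g']_sK^{1+s}(c_Tr_0)^s$.

Choose $\sigma\in(0,1)$ with $D\sigma^s<1$. This is clearly possible if $s>0$, and if $s=0$ then $D<1$ by hypothesis. Put $\kappa=\sigma(1-D\sigma^s)\in(0,1)$. Comparing $\lambda_k$ with the trial step $\lambda=\sigma N_k^{\gamma-1}\in(0,1)$, we get from (8) and (10)
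$$r_{k+1}\le\big(1-\kappa N_k^{\gamma-1}\big)r_k.\tag{11}$$
In particular $\lambda_k>0$: if $r_k>0$, then $r_{k+1}<r_k$, and otherwise $\lambda_k=1$.

**The monotone quantity.** Let $b=mK/\kappa$. By (7) and (11),
$$\|u_{k+1}-u_k\|\le mKN_k^\gamma r_k\le b\,N_k\,(r_k-r_{k+1}).\tag{12}$$
Therefore $N_{k+1}\le N_k\big(1+b(r_k-r_{k+1})\big)\le N_ke^{b(r_k-r_{k+1})}$. In other words,
$$\boxed{\ (1+\|u_k\|)\,e^{b\,r_k}\ \text{ is nonincreasing.}\ }$$
So $N_k\le N:=N_0e^{br_0}$ for all $k$.

Now (11) gives $r_{k+1}\le\rho r_k$ with $\rho=1-\kappa N^{\gamma-1}$, so $r_k\to0$. Summing (12) gives $\|u_j-u_k\|\le bNr_k$ for $j\ge k$. Thus $u_k$ converges to some $\bar u\in\mathcal A$ with $\|u_k-\bar u\|\le bNr_k$, and $R(\bar u)=0$ by continuity.

**Rates.** If $r_k=0$, take $\varepsilon_k=0$, and the remaining inequalities are trivial. Otherwise put
$$\varepsilon_k=\max_{0\le\lambda\le m}\|G_k(\lambda)\|_2/r_k .$$
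By (7) and (1), both $\|Y_k\|_2$ and $\|Y_k\|_\infty$ are $O(r_k)$. The first inequality in (10) therefore gives $\varepsilon_k\le c\,r_k^s$. Also, the arguments of $g'$ in (9) stay in a fixed compact interval, on which $g'$ is uniformly continuous. Hence $\varepsilon_k\to0$, even if $s=0$.

Taking $\lambda=1$ in (8) gives $r_{k+1}\le\varepsilon_kr_k$. Taking $\lambda=\lambda_k$ then gives
$$|1-\lambda_k|\,r_k\le r_{k+1}+\varepsilon_kr_k\le2\varepsilon_kr_k.\qquad\blacksquare$$

## 4. Proof of Proposition 1

Write $P=\Box+A$ and $a=\sqrt{\|A\|_\infty}$. In this section, $\lesssim$ hides constants that depend only on $\omega$ and $T$.

**Lemma 3.** *For each $h\in L^2(Q)$ there is a unique $v\in W$ with $Pv=h$ and $\mathbf v(0)=0$. It satisfies*
$$\|v\|_{H^1(Q)}+\|\Box v\|_2\lesssim e^{aT}\|h\|_2 .$$
*If $h$ vanishes outside a cone $\{|x-x_0|\le\delta+t\}$, then so does $v$.*

*Proof.* Let $Sh$ denote the solution for $A=0$, given by (W1). Writing $v=S\phi$, we must solve $(I+AS)\phi=h$ in $L^2(Q)$. Integrating the bound on $\partial_tSh$ from (W1) gives
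$$\|Sh(t)\|_{L^2(0,1)}\le\int_0^t(t-\tau)\,\|h(\tau)\|_{L^2(0,1)}\,d\tau .$$
By induction, for $n\ge1$,
$$\|(AS)^nh(t)\|_{L^2(0,1)}\le a^{2n}\int_0^t\frac{(t-\tau)^{2n-1}}{(2n-1)!}\,\|h(\tau)\|_{L^2(0,1)}\,d\tau .$$
By Young's convolution inequality, $(AS)^n$ has norm at most $(aT)^{2n}/(2n)!$ on $L^2(Q)$. So $I+AS$ has the inverse $\sum_{n\ge0}(-AS)^n$, of norm at most $\cosh(aT)$. The estimate follows from (1). The support statement follows by applying (W2) to each term of $v=\sum_n S(-AS)^nh$. $\blacksquare$

The proof works on any rectangle, and the equation $Pv=h$ can also be written $(\partial_x^2-\partial_t^2-A)v=-h$. So we may apply the lemma starting from any of the four sides of $Q$, with zero Cauchy data on that side and Dirichlet conditions on the two adjacent sides. When $x$ plays the role of time, the factor $e^{aT}$ becomes $e^a$.

Choose $\delta>0$ with
$$\delta<\ell_2-\ell_1,\qquad \max(\ell_1,1-\ell_2)+2\delta<T/2 .$$
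Fix a smooth function $\theta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\delta,\infty)$.

**Gluing in time.** Solve $Pv=B$ starting from $t=0$, and $Pw=B$ starting from $t=T$. Put $\chi(t)=\theta(t-T/2)$ and $z=\chi v+(1-\chi)w$. Then $z\in W$, $\mathbf z(0)=\mathbf z(T)=0$, and
$$Pz=B+h,\qquad h=\chi''(v-w)+2\chi'\,\partial_t(v-w).$$
The error $h$ vanishes for $|t-T/2|>\delta$, and $\|h\|_2\lesssim e^{aT}\|B\|_2$.

**Moving the error into $\omega$.** Solve $Pp_1=h$ starting from $x=0$, and $Pp_2=h$ starting from $x=1$. By Lemma 3, $\|p_i\|_{H^1(Q)}\lesssim e^a\|h\|_2$, and
$$p_1=0\ \text{ for }|t-T/2|>\delta+x,\qquad p_2=0\ \text{ for }|t-T/2|>\delta+1-x .$$
Put $\eta_1(x)=\theta(x-\ell_1)$ and $\eta_2(x)=\theta(\ell_2-x)$, so that
$$(\eta_1,\eta_2)=(1,0)\ \text{ on }[0,\ell_1],\qquad(\eta_1,\eta_2)=(0,1)\ \text{ on }[\ell_2,1].\tag{13}$$
Each product $\eta_ip_i$ lies in $H^1(Q)$ and vanishes at $x=0$ and $x=1$. It also vanishes for $|t-T/2|>\max(\ell_1,1-\ell_2)+2\delta$, hence near $t=0$ and $t=T$.

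Set $Y=z-\eta_1p_1-\eta_2p_2$. Then
$$F:=PY-B=(1-\eta_1-\eta_2)h+\sum_{i=1}^2\big(\eta_i''p_i+2\eta_i'\,\partial_xp_i\big).$$
This function lies in $L^2(Q)$, and by (13) it vanishes outside $q$. Thus $(Y,F)\in\mathcal A_0$ solves the equation, and
$$\|F\|_2\lesssim e^{a(T+1)}\|B\|_2.\tag{14}$$

**The minimal control.** For $F\in L^2(q)$, let $Y_F$ be the solution of $PY_F=B+F$ given by Lemma 3. The map $F\mapsto\mathbf Y_F(T)\in V$ is affine and continuous. Its zero set is therefore a closed affine subspace of $L^2(q)$, and we have just shown that it is nonempty. It has a unique element $F$ of least norm, which also satisfies (14). By Lemma 3,
$$\|(Y_F,F)\|\lesssim e^{aT}\big(\|B\|_2+\|F\|_2\big)\lesssim e^{a(2T+1)}\|B\|_2.\qquad\blacksquare$$

## 5. Deduction of Theorem MT

By Proposition 1, constants $C$ as in (5) exist. Let $C$ be any of them. Since $\sqrt{E(u_k)}\le r_k$, estimate (6) holds with $C_0=C_1=C$.

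*Hypotheses.* If $s>0$, Theorem 2 applies directly. If $s=0$ but $g'$ is uniformly Hölder continuous with some positive exponent, we apply it with that exponent and $\beta=0$. In the remaining case, the smallness condition of Theorem MT implies ours because $C\ge1$. Indeed, (5) must hold for $g=0$ and any $u_0$, and then (2) gives
$$\sqrt{E(u_0)}=\tfrac1{\sqrt2}\|\Box Y_0-F_0\|_2\le\|U_0\|\le C\sqrt{E(u_0)} .$$

*Conclusions.* Only the orders of convergence remain to be checked. Theorem 2 gives $r_{k+1}\le\rho r_k$ and $r_{k+1}\le c\,r_k^{1+s}$. So for any $p>0$, a constant multiple $v_k$ of $r_k^p$ satisfies
$$v_{k+1}\le\rho^pv_k\qquad\text{and}\qquad v_{k+1}\le Mv_k^{1+s}$$
for some $M$. Such sequences bound $E(u_k)$ with $p=2$, $\|u_k-\bar u\|$ with $p=1$, and, when $s>0$, $|1-\lambda_k|$ with $p=s$.

When $s=0$, $|1-\lambda_k|$ is bounded by the nonincreasing null sequence $2\sup_{j\ge k}\varepsilon_j$. This is convergence of order one as defined in [MT]. That definition does not require a geometric rate, and we do not assert one for $\lambda_k$ in this case. $\blacksquare$
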